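\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\core}{Core}
\DeclareMathOperator{\fix}{fix}
\newcommand{\Hc}{\mathrm{H}^1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Affine quotients and the Chebotarev invariant]{Affine quotients and the Chebotarev invariant of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ of a finite group $G$ is the expected number of random elements needed to generate $G$ invariably. Lucchini and Tracey gave a structural condition that is necessary for $C(G)>\alpha\sqrt{|G|}$. We treat every power of $|G|$. For each $d\ge 0$ we show that $C(G)=C(\ol G)+O_d(|G|^{1/(d+2)})$, where the factor group $\ol G$ is a subdirect product of primitive affine groups of total semilinear dimension at most $d$. The exponent is best possible for every $d$. We also prove that $\phi(G)\le C(G)\le \phi(G)+(1+o(1))|G|^{1/3}$, where $\phi(G)$ is the largest order of a complement in a primitive Frobenius factor group of $G$. This gives a necessary and sufficient condition for a large group to satisfy $C(G)>\alpha\sqrt{|G|}$, as well as the sharp bound $C(G)\le\sqrt{|G|}+\frac12+o(1)$.
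\end{abstract}
\maketitle

\section{Introduction}
Elements $g_1,\ldots,g_n$ of a finite group $G$ \emph{invariably generate} $G$ if they generate $G$ no matter how each of them is replaced by a conjugate \cite{Dixon,KLS}. Suppose that elements of $G$ are drawn uniformly and independently until they invariably generate $G$. The expected number of draws is the \emph{Chebotarev invariant} $C(G)$. We put $C(1)=0$.

Kowalski and Zywina \cite{KZ} introduced this invariant with Galois theory in mind. They showed that $G_q:=\F_q\rtimes\F_q^\times$ satisfies $C(G_q)\sim\sqrt{|G_q|}$, and conjectured that $C(G)=O(\sqrt{|G|})$ in general. After work of Kantor, Lubotzky and Shalev \cite{KLS}, the conjecture was proved by Lucchini \cite{AL}. Lucchini and Tracey \cite{LT1} refined the bound to $(1+\epsilon)\sqrt{|G|}+c_\epsilon$, and in \cite{LT2} they turned to the groups that come close to it. Their theorem says that if $C(G)>\alpha\sqrt{|G|}$, then $G$ has a factor group $V\rtimes H$ of order at least $\delta_\alpha\sqrt{|G|}$, where $V=\F_q^k$, $H\le \Gamma L_1(q)\wr\Sym(k)$, $k\le k_\alpha$, and $|H|/|V|$ lies between two positive constants depending on $\alpha$.

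In this paper, we prove a structure theorem that applies whenever $C(G)$ exceeds any fixed positive power of $|G|$, and we make the theorem of \cite{LT2} exact. Logarithms are to base $2$, and implied constants are absolute unless indicated otherwise. A \emph{derangement} is a permutation without fixed points. Our main result is the following.

\begin{thm}\label{Main}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group, let $d\ge0$ be an integer, and set $c_d:=2^{c\log^2(d+2)}$. Then $G$ has a factor group $\ol G$ which is a subdirect product of $s\ge0$ primitive affine groups $V_i\rtimes H_i$, such that
\begin{enumerate}[(i)]
\item $V_i=\F_{q_i}^{a_ib_i}$ and $H_i\le\Gamma L_{a_i}(q_i)\wr\Sym(b_i)$, where $\sum_i a_ib_i\le d$;
\item $C(\ol G)\le C(G)\le C(\ol G)+c_d|G|^{1/(d+2)}$; and
\item the proportion $\pi_i$ of derangements of $V_i\rtimes H_i$ on $V_i$ satisfies $|G|^{1/(d+2)}<\pi_i^{-1}\le c_dq_i$, and
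$$\pi_i^{-1}\le C(G)\le \sum_j a_jb_j\pi_j^{-1}+c_d|G|^{1/(d+2)}.$$
\end{enumerate}
For every $d$, the exponent $1/(d+2)$ in (ii) is best possible.
\end{thm}

Here $s=0$ means that $\ol G=1$, so $s\ge1$ as soon as $C(G)>c_d|G|^{1/(d+2)}$. The case $d=0$ is Lucchini's theorem. At the other end, $d=\lceil\log|G|\rceil$ gives the error term $2^{O((\log\log|G|)^2)}$, so the theorem also reaches well below the polynomial range. We have not found the best value of $c_d$. Elementary abelian $2$-groups of rank $2d$ show that it must grow at least linearly, and we do not know whether it can be taken polynomial in $d$.

At the level of the cube root we can find the leading constants too. Let $\phi(G)$ be the largest order of a point stabiliser in a primitive Frobenius factor group of $G$, with $\phi(G)=0$ if there is no such factor group.

\begin{thm}\label{Cube}
The following hold as $|G|\to\infty$.
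\begin{enumerate}[(i)]
\item $\phi(G)\le C(G)\le\phi(G)+(1+o(1))|G|^{1/3}$.
\item If $\phi(G)=0$, then $C(G)\le\big(\sqrt[3]{16/27}+o(1)\big)|G|^{1/3}$.
\end{enumerate}
The constants $1$ and $\sqrt[3]{16/27}$ are best possible.
\end{thm}

In the range studied in \cite{LT2}, this leads to a complete answer for large groups. No wreath product is needed, the kernel has bounded order, and the condition is also sufficient.

\begin{cor}\label{Root}
Fix $\alpha>0$, and let $|G|$ be sufficiently large in terms of $\alpha$. Then $C(G)>\alpha\sqrt{|G|}$ if and only if $G$ has a normal subgroup $N$ such that
\begin{enumerate}[(i)]
\item $G/N\cong\F_q\rtimes H$ is a primitive Frobenius group with $H\le\Gamma L_1(q)$; and
\item the integer $k:=|N|(q-1)/|H|$ is at most $\alpha^{-2}$.
\end{enumerate}
In this case, $C(G)=\frac{q|H|}{q-1}+o(1)\sim\sqrt{|G|/k}$ as $|G|\to\infty$.
\end{cor}

Hence the possible limits of $C(G)/\sqrt{|G|}$ as $|G|\to\infty$ are $0$ and the numbers $1/\sqrt k$ with $k$ a positive integer, the latter being attained by $C_k\times G_q$. Taking $\alpha=1$, we see that a large group with $C(G)>\sqrt{|G|}$ is sharply $2$-transitive of some degree $q$, and that $C(G)=q+o(1)$. Therefore
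$$\limsup_{|G|\to\infty}\big(C(G)-\sqrt{|G|}\big)=\tfrac12,$$
which improves the general bound of \cite{LT1}.

As in \cite{AL,LT1,LT2}, we sort the maximal subgroups of $G$ by crowns; this is done in Section \ref{Crowns}. The main new ingredient is in Section \ref{Lin}. It is a lower bound, in terms of the largest field that an irreducible linear group preserves, for the proportion of its elements that fix a non-zero vector. The closest earlier work on that problem is due to Garzoni \cite{Gar}, and we compare the results there. Section \ref{Proofs} contains the proofs of the results above, and Section \ref{Examples} the examples showing that they are sharp. The classification of finite simple groups is used through the results that we quote.

\section{Crowns and waiting times}\label{Crowns}
We first fix some notation. For a finite group $H$ and a non-zero finite $H$-module $V$, write
$$H^*=H^*(V):=\{h\in H: C_V(h)\ne0\},\qquad \lambda(H,V):=|H|/|H^*|.$$
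The number $\lambda(H,V)$ depends only on the group induced by $H$ on $V$. If $0\neq v\in V$ and $K\le H$, then
\begin{equation}\label{easy}
\lambda(H,V)\le|H:H_v|<|V|\qquad\text{and}\qquad\lambda(H,V)\le|H:K|\,\lambda(K,V).
\end{equation}
Let $\pi(H,V)$ be the proportion of derangements of $V\rtimes H$ on $V$. The map $v\mapsto v^h+w$ has a fixed point precisely when $w\in[V,h]$, so
\begin{equation}\label{pi}
\pi(H,V)=\frac1{|H|}\sum_{h\in H^*}\Big(1-\frac1{|C_V(h)|}\Big),\qquad \lambda(H,V)\le\pi(H,V)^{-1}\le2\lambda(H,V).
\end{equation}
We call $H\le GL(V)$ \emph{semiregular} if $H^*=1$. In that case $\lambda(H,V)=|H|$ and $\pi(H,V)^{-1}=|H||V|/(|V|-1)\le|H|+1$. Recall also that if $H\le GL(V)$ is irreducible in characteristic $p$ and has a non-trivial normal $p'$-subgroup, then $\Hc(H,V)=0$. In particular, this cohomology group vanishes when $H$ is irreducible and semiregular.

Now let $G\ne1$ be a finite group, and let $g_1,g_2,\ldots$ be independent uniformly random elements of $G$. The \emph{waiting time} of a set $\mathcal M$ of maximal subgroups is the least $t\ge0$ such that, for each $M\in\mathcal M$, one of $g_1,\ldots,g_t$ lies in no conjugate of $M$. Thus $C(G/N)$ is the expected waiting time of the set of maximal subgroups containing the normal subgroup $N$.

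For a finite irreducible $G$-module $V$, set
$$H_V:=G/C_G(V),\qquad m_V:=\dim_{\End_G(V)}\Hc(H_V,V),$$
and put $\lambda_V:=\lambda(H_V,V)$ and $\pi_V:=\pi(H_V,V)$. Let $\Omega_V$ be the set of maximal subgroups $M$ for which the socle of $G/\core_G(M)$ is $G$-isomorphic to $V$, and let $\tau_V$ be its waiting time. Let $\A$ be a set of representatives of the modules $V$ with $\Omega_V\neq\emptyset$.

We use the cohomological description of abelian crowns (compare \cite{AG}). A derivation $\zeta:G\to V$ defines an action $v\mapsto v^g+\zeta(g)$ of $G$ on $V$, and restricts to a $G$-homomorphism $C_G(V)\to V$. This restriction is zero exactly when the class $[\zeta]$ lies in the subspace $\Hc(H_V,V)$ of $\Hc(G,V)$. Otherwise it is surjective, and the action induces the whole of $V\rtimes H_V$. The members of $\Omega_V$ are the point stabilisers in the actions of this second kind. Define $\delta_V$ by
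$$\dim_{\End_G(V)}\Hc(G,V)=\delta_V+m_V,$$
and let $R_G(V)$ be the intersection of the members of $\Omega_V$. Choosing $\delta_V$ derivations whose classes form a basis modulo $\Hc(H_V,V)$, we see that the \emph{crown} $C_G(V)/R_G(V)$ is isomorphic to $V^{\delta_V}$, and that $G/R_G(V)$ is a subdirect product of $\delta_V$ copies of $V\rtimes H_V$.

We record three lemmas.

\begin{lemma}\label{Order}
If $\emptyset\ne\mathcal B\subseteq\A$, then $|G|\ge\big(\min_{V\in\mathcal B}|H_V|\big)\prod_{V\in\mathcal B}|V|^{\delta_V}$.
\end{lemma}
\begin{proof}
Each $V\in\mathcal B$ occurs at least $\delta_V$ times in a chief series of $G$. Let $X/Y$ be the highest factor in the series that is isomorphic to some $V_0\in\mathcal B$. Then $|X|\ge\prod_{V\in\mathcal B}|V|^{\delta_V}$. Also $X\le C_G(V_0)$, so $|G:X|\ge|H_{V_0}|$.
\end{proof}

The next lemma is a variant of \cite[Proposition 8]{LT1}.

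\begin{lemma}\label{Wait}
If $V\in\A$, then $\pi_V^{-1}\le\Ex\tau_V\le(\delta_V+m_V)\pi_V^{-1}$.
\end{lemma}
\begin{proof}
The waiting time of a single member of $\Omega_V$ is geometric with parameter $\pi_V$, which gives the lower bound. Let $X_t$ be the $\End_G(V)$-subspace of $\Hc(G,V)$ consisting of the classes $[\zeta]$ with $\zeta(g_i)\in[V,g_i]$ for all $i\le t$. Then $\tau_V>t$ if and only if $X_t\not\subseteq\Hc(H_V,V)$. When this happens, pick $[\zeta]\in X_t\setminus\Hc(H_V,V)$. Conditionally on $g_1,\ldots,g_t$, the element $g_{t+1}$ is a derangement in the action defined by $\zeta$ with probability $\pi_V$, and in that event $\dim X_{t+1}<\dim X_t$. The dimension can drop at most $\delta_V+m_V$ times.
\end{proof}

For $D\ge1$, let $\A_D:=\{V\in\A:\lambda_V>D\}$, and let $\rho_D$ be the waiting time of the set of maximal subgroups outside $\bigcup_{V\in\A_D}\Omega_V$. Then
\begin{equation}\label{split}
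C(G)\le\sum_{V\in\A_D}\Ex\tau_V+\Ex\rho_D.
\end{equation}
The last term is controlled by an argument from \cite{KLS}.

\begin{lemma}\label{Rest}
There is an absolute constant $\eta>0$ such that
$$\Prob(\rho_D>t)\le|G|^{\log|G|}\exp\Big(-\frac{\eta t}{D\log|G|}\Big)$$
for all integers $t\ge0$. Consequently, $\Ex\rho_D=O(D\log^3|G|)$.
\end{lemma}
\begin{proof}
Fulman and Guralnick proved that the proportion of derangements in a non-affine primitive group of degree $n$ is at least $\epsilon/\log n$, for an absolute constant $\epsilon>0$ (see \cite[Theorem 1.5]{FG1} and \cite{FG2}). By this and (\ref{pi}), the proportion of derangements on the cosets of each maximal subgroup in question is at least $\eta/(D\log|G|)$. Since $G$ has at most $|G|^{\log|G|}$ subgroups, the first claim is a union bound. The second follows by summing over $t$, using the trivial bound $1$ for the first $O(D\log^3|G|)$ terms.
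\end{proof}

\section{Fixed vectors in irreducible linear groups}\label{Lin}
Let $V$ be a finite vector space over $\F_p$, and let $H\le GL(V)$ be irreducible. The \emph{semilinear dimension} of $H$ is the least value of $ab$ over all identifications $V=\F_q^{ab}$ for which $H\le\Gamma L_a(q)\wr\Sym(b)$. Our goal in this section is the following bound.

\begin{prop}\label{Linear}
There is an absolute constant $c_*$ such that, with $f(x):=2^{c_*\log^2x}$, every irreducible group $H\le GL(V)$ of semilinear dimension $d$ satisfies
$$\lambda(H,V)\le f(d)\,|V|^{1/d}.$$
\end{prop}

For large $|V|$, Garzoni \cite{Gar} proved that $\lambda(H,V)\le2\sqrt{|V|}$ unless $H$ is semiregular, and that $\lambda(H,V)\le60\sqrt{|V|}$ unless $H$ is a semiregular subgroup of $\Gamma L_1(|V|)$. He asked whether $\lambda(H,V)=O(q)$, where $\F_q$ is the largest field over which $H$ is semilinear, and noted that this holds for many quasisimple groups in defining characteristic. For primitive $H$, Proposition \ref{Linear} gives this bound up to the factor $f(d)$. Like \cite{Gar,LT2}, we work with the generalised Fitting subgroup. We remove its components of Lie type in characteristic $p$ by means of the next lemma. Its proof adapts the second moment argument that bounds the proportion of derangements in terms of the rank \cite{GIS}.

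\begin{lemma}\label{Moment}
Let $V$ be a finite $H$-module and $Y$ a non-zero subspace, with stabiliser $N$ and orbit $\Delta:=Y^H$. Suppose that $U\le H$ acts trivially on $Y$ and has $r$ orbits on $\Delta$. Then $\lambda(H,V)\le r\,\lambda(N,Y)$.
\end{lemma}
\begin{proof}
For $h\in H$, let $\fix(h)$ be the number of members of $\Delta$ stabilised by $h$, and let $s(h)$ be the number of these that contain a non-zero vector fixed by $h$. The set $X:=N^*(Y)$ is a union of cosets $xU$. For $\omega\in\Delta$, the number of elements of $xU$ fixing $\omega$ is $0$ or $|U_\omega|$, so the average of $\fix$ on $xU$ is at most $r$. Hence $\sum_hs(h)=|\Delta||X|$ and
$$\sum_{h\in H}s(h)^2\le\sum_{h\in H}s(h)\fix(h)=|\Delta|\sum_{x\in X}\fix(x)\le r|\Delta||X|.$$
Since $s$ vanishes outside $H^*$, the Cauchy--Schwarz inequality gives $|H^*|\ge|\Delta||X|/r$. Finally, $|H|=|\Delta||N|$.
\end{proof}

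We call a quasisimple group \emph{natural} if it is a quotient of $\mathbf S^\sigma$, where $\mathbf S$ is a simply connected simple algebraic group in characteristic $p$ and $\sigma$ is a Steinberg endomorphism.

\begin{lemma}\label{Quasi}
Let $W$ be a $k$-dimensional space over a finite field $F$ of characteristic $p$, and let $S\le GL_F(W)$ be quasisimple and absolutely irreducible.
\begin{enumerate}[(i)]
\item If $S$ is natural and $U$ is a Sylow $p$-subgroup of $S$, then $\ell:=C_W(U)$ is a line, and $U$ has at most $k$ orbits on $\ell^S$.
\item Otherwise, $\log\lambda(S,W)$ and $\log|\Out(S/Z(S))|$ are both $O(\log^2k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may extend scalars to $\ol F$. By theorems of Steinberg and Curtis (see \cite[\S13]{St} or \cite[Section 2.8]{GLS}), $W$ is then the restriction of an irreducible rational $\mathbf S$-module, and $C_W(U)$ is the one-dimensional highest weight space for a $\sigma$-stable maximal torus $\mathbf T$ in a $\sigma$-stable Borel subgroup $\mathbf B$. By the Bruhat decomposition of $\mathbf S^\sigma$, each $U$-orbit on $\ell^S$ contains a line $\ell^x$ with $x\in N_{\mathbf S}(\mathbf T)$. These lines are weight spaces for $\mathbf T$, so there are at most $k$ of them.

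(ii) Since $k\ge2$, we may ignore finitely many groups $S$. The centre of $S$ consists of scalars, so its order is prime to $p$. By the list of Schur multipliers \cite[Theorem 5.1.4]{KL}, we may assume that $S$ is of Lie type in characteristic other than $p$, or is $2.\Alt(n)$ or $\Alt(n)$ with $n\ge9$.

Below, $\epsilon>0$ is an absolute constant. If $S$ has Lie rank $l$ over a field of order $r$, then $|S|\le r^{O(l^2)}$, while $k\ge\epsilon r^{l/2}$ by the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}. If $S=2.\Alt(n)$, then $k\ge2^{\epsilon n}$ by a theorem of Wagner \cite[Proposition 5.3.6]{KL}. In both cases $\log|S|=O(\log^2k)$. This is enough, because $\lambda(S,W)\le|S|$, and $|\Aut(S/Z(S))|\le|S|^2$ as simple groups are $2$-generated.

Suppose that $S=\Alt(n)$. Then $|\Out(S)|=2$ and $k\ge n-2$ \cite[Proposition 5.3.7]{KL}. Using Bertrand's postulate repeatedly, split the $n$ points into $j\le\log n$ sets of odd prime size and at most two further points. Identify one of these sets with $\F_r$. Let $x$ be the permutation $z\mapsto z+1$, and let $y$ be multiplication by a generator of the group of non-zero squares. Both are even, and both have at most three cycles on $\F_r$.

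We claim that $x$ or $y$ fixes a non-zero vector in any non-zero $F\langle x,y\rangle$-module. Indeed, if $x$ does not, then $r\ne p$ and $\langle y\rangle$ permutes the eigenspaces of $x$ over $\ol F$ semiregularly. The sum of the $\langle y\rangle$-images of an eigenvector is then non-zero and fixed by $y$, and the claim follows.

The $j$ groups $\langle x,y\rangle$ commute with one another. We may therefore apply the claim to each in turn, passing each time to the fixed space just found. This produces an element $g\in S^*(W)$ with at most $3j+2$ cycles. Hence $\lambda(S,W)\le|C_S(g)|\le n^{3j+2}$, as required.
\end{proof}

Let $V$ be a vector space over a finite field $F$. We say that a group $H$ of semilinear transformations of $V$ is \emph{rigid} if $F$ is the only commutative $F$-subalgebra of $\End_F(V)$ normalised by $H$.

\begin{prop}\label{Rigid}
There is an absolute constant $c'$ such that, with $g(n):=2^{c'\log^2n}$, every rigid group $H\le\Gamma L_n(q)$ satisfies $\lambda(H,\F_q^n)\le n\,g(n)\,q$.
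\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being covered by (\ref{easy}). Write $F=\F_q$, $V=F^n$, $H_0=H\cap GL_n(q)$ and $Z=H\cap F^\times$.

Let $X\le H_0$ be normal in $H$, and let $A$ be its $F$-span in $\End_F(V)$. If the radical of $A$ had a last non-zero power $J$, then $F+J$ would contradict rigidity. So $A$ is semisimple. Its centre is $F$, again by rigidity, so $A$ is a full matrix algebra over $F$. Thus
\begin{equation}\label{tensor}
V=W\otimes W',
\end{equation}
where $X$ is absolutely irreducible on $W$ and trivial on $W'$. In particular, $X\le Z$ if $X$ is abelian. If $X=S_1\cdots S_t$ is a product of components of $H_0$, then the spans of the $S_i$ are commuting semisimple algebras with centre $F$. Hence $W=W_1\otimes\cdots\otimes W_t$, where $S_i$ is faithful and absolutely irreducible on $W_i$. We write $k_i:=\dim W_i\ge2$. There are two cases.

\medskip\noindent\emph{Case 1: $H_0$ has a natural component.}
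Let $X$ be the product of all the natural components, let $U$ be a Sylow $p$-subgroup of $X$, and let $k:=\dim W\ge2$. By Lemma \ref{Quasi}(i), $\ell:=C_W(U)$ is a line, and $U$ has at most $\prod k_i=k$ orbits on $\ell^X$. Let $Y:=C_V(U)=\ell\otimes W'$, with stabiliser $N$ in $H$. The Frattini argument gives $H=NX$. So $Y^H=Y^X$, and Lemma \ref{Moment} yields $\lambda(H,V)\le k\,\lambda(N,Y)$.

The centraliser of $X$ in $\End_F(V)$ is $\End_F(W')$, and restriction to $Y$ is an $N$-equivariant isomorphism from it onto $\End_F(Y)$. A commutative subalgebra of $\End_F(Y)$ normalised by $N$ therefore corresponds to a commutative subalgebra of $\End_F(V)$ normalised by $NX=H$. So $N$ induces a rigid group on $Y$. By induction,
$$\lambda(H,V)\le k\cdot(n/k)\,g(n/k)\,q\le n\,g(n)\,q.$$

\noindent\emph{Case 2: $H_0$ has no natural component.}
Let $E=S_1\cdots S_t$ be the product of all the components, with $t\ge0$. Since $\prod k_i\le n$, we have $t\le\log n$ and $\sum\log^2k_i\le\log^2n$. If $s_i\in S_i^*(W_i)$ for each $i$, then $s_1\cdots s_t\in E^*(V)$. So Lemma \ref{Quasi}(ii) gives
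\begin{equation}\label{layer}
\begin{gathered}
\lambda(E,V)\le\prod_i\lambda(S_i,W_i)\le2^{O(\log^2n)},\\
|\Out(E)|\le t!\prod_i|\Out(S_i/Z(S_i))|\le2^{O(\log^2n)}.
\end{gathered}
\end{equation}

Next, let $P$ be the Fitting subgroup of $H_0$. Its characteristic abelian subgroups lie in $Z$, so they are cyclic and central. If $P$ had class $j\ge3$, then $\gamma_{j-1}(P)$ would be abelian but not central. So $P$ has class at most $2$. We now apply P.~Hall's description of the groups of prime power order whose characteristic abelian subgroups are all cyclic \cite[(23.9)]{Asch}. In class $2$, it says that each non-abelian Sylow subgroup $P_r$ of $P$ is the central product of its cyclic centre and an extraspecial group, of order $r^{2n_r+1}$ say. By (\ref{tensor}) with $X=P$, we have $\prod r^{n_r}\le n$.

The elements of $P_r$ of order dividing $r^2$ generate a subgroup of order at most $r^{2n_r+2}$ containing the extraspecial factor. Let $R$ be the product of these subgroups. Then $R$ is normal in $H$, $P=RZ$ and $|R|\le n^4$. Hence $|\Aut(R)|\le|R|^{\log|R|}\le2^{O(\log^2n)}$.

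Set $K:=C_H(RE)$. The kernel of the natural map $H\to\Aut(R)\times\Out(E)$ is $KE$, so
\begin{equation}\label{index}
|H:KE|\le2^{O(\log^2n)}.
\end{equation}
Moreover, $K\cap H_0$ centralises the generalised Fitting subgroup $RZE$ of $H_0$. It is therefore abelian, and so lies in $Z$.

We claim that $K$ stabilises a line in every non-zero $K$-invariant $F$-subspace $V'$ of $V$. Let $x$ generate $K$ modulo $K\cap H_0$, and suppose that $x$ induces an automorphism of $F$ of order $j$, with fixed field $F_0$. Then $x^j$ is a scalar commuting with $x$, so $x^j\in F_0$. The norm from $F$ to $F_0$ is surjective, so $(\mu x)^j=1$ for some $\mu\in F^\times$. By Hilbert's Theorem 90, $\mu x$ fixes a non-zero vector $v\in V'$. Then $K$ stabilises $Fv$, which proves the claim.

Apply the claim to $V'=C_V(e)$, where $e\in E^*(V)$. Then $|K:K_v|<q$, and every element of $K_ve$ fixes $v$. Multiplication is a homomorphism from $K\times E$ onto $KE$, so $\lambda(KE,V)\le q\,\lambda(E,V)$. Together with (\ref{easy}), (\ref{layer}) and (\ref{index}), this gives $\lambda(H,V)\le2^{O(\log^2n)}q$. The inductive hypothesis was not used in this case, so we may choose $c'$ to make the right hand side at most $g(n)q$.
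\end{proof}

\begin{proof}[Proof of Proposition \ref{Linear}]
Write $H\le\Gamma L_a(q)\wr\Sym(b)$, with $ab=d$ and, subject to this, $b$ as large as possible. Let $V=V_1\oplus\cdots\oplus V_b$ be the corresponding decomposition. Since $H$ is irreducible, it permutes the summands transitively, and the stabiliser $K$ of $V_1$ is irreducible on $V_1$.

Let $A$ be a commutative $\F_q$-subalgebra of $\End_{\F_q}(V_1)$ normalised by $K$. If $J$ is its radical, then $V_1J$ is a proper $K$-submodule, so $J=0$. Thus $A$ is a product of $s$ fields. These are permuted transitively by $K$, so they have a common order $q'\ge q$. The primitive idempotents of $A$ split $V_1$ into $s$ summands, and we obtain $H\le\Gamma L_{a'}(q')\wr\Sym(bs)$ with $(q')^{a'bs}=|V|$. Our choices force $q'=q$ and $s=1$. So $K$ induces a rigid group on $V_1$. By (\ref{easy}) and Proposition \ref{Rigid},
$$\lambda(H,V)\le b\,\lambda(K,V_1)\le ab\,g(a)\,q\le d\,g(d)\,|V|^{1/d}.$$
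We may take $c_*=c'+1$.
\end{proof}

We end this section with the estimates needed for Theorem \ref{Cube}. Part (i) is Garzoni's result with unspecified constants; we include the short deduction from Proposition \ref{Linear}.

\begin{lemma}\label{NonFrob}
Let $H\le GL(V)$ be irreducible, of semilinear dimension $d$.
\begin{enumerate}[(i)]
\item If $d\ge2$, or if $H$ is not semiregular, then $\lambda(H,V)=O(\sqrt{|V|})$.
\item Fix $B$, and suppose that $1<|H^*|\le B$. If $|H|$ is large in terms of $B$, then $\Hc(H,V)=0$. Moreover, $\pi(H,V)^{-3}\le(\frac{16}{27}+o(1))|V||H|$ as $|H|\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda=\lambda(H,V)$. If $d\ge2$, then Proposition \ref{Linear} and $|V|\ge2^d$ give $\lambda\le f(d)2^{1-d/2}\sqrt{|V|}=O(\sqrt{|V|})$.

From now on, assume that $H$ is not semiregular. Choose $v\ne0$ so that $U:=H_v$ has the largest possible order $u\ge2$. Put $Y:=C_V(U)$ and $\omega:=|H:N_H(U)|$. Every non-zero vector of $Y$ has stabiliser exactly $U$, so the fixed spaces of distinct conjugates of $U$ intersect trivially. Irreducibility gives $\omega\ge2$. Hence
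\begin{equation}\label{orbit}
|Y|\le\sqrt{|V|}\qquad\text{and}\qquad|H|=u|v^H|\le u\omega|Y|.
\end{equation}
If $d=1$, then $U$ is conjugate in $\Gamma L_1(|V|)$ to a group of field automorphisms. So $U$ is cyclic, $|H^*|\ge\omega$ and $|Y|=|V|^{1/u}$. As $|V|\ge2^u$, we get $\lambda\le u|V|^{1/u}\le3\sqrt{|V|}$. This proves (i).

Suppose that $|H^*|\le B$. Then $u\le B$ and $\omega\le2^B$. The normal subgroup $C_H(H^*)$ has index at most $B!$, so it is non-trivial for large $H$. Its $p$-elements lie in $H^*$, and hence in its centre. They thus form a normal $p$-subgroup of $H$, which must be trivial. So $C_H(H^*)$ is a $p'$-group, and $\Hc(H,V)=0$.

Each $x\in H^*\setminus\{1\}$ has at most $B$ conjugates. The $H$-images of $C_V(x)$ span $V$, and so do those of $[V,x]$. Both spaces therefore have order at least $|V|^{1/B}$. By (\ref{pi}), it follows that $\pi(H,V)^{-1}=(1+o(1))\lambda$. It remains to bound
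$$\frac{\lambda^3}{|V||H|}=\frac{|H|^2}{|V||H^*|^3}.$$
If two distinct conjugates of $U$ share an element $x\ne1$, then $|Y|^2\le|C_V(x)|=|V|/|[V,x]|\le|V|^{1-1/B}$, and the ratio is $o(1)$ by (\ref{orbit}). Otherwise, $|H^*|\ge1+j$, where $j:=\omega(u-1)\ge2$. By (\ref{orbit}) we have $|H|\le2j\sqrt{|V|}$, so the ratio is at most $4j^2/(1+j)^3\le16/27$.
\end{proof}

\section{The proofs of the main results}\label{Proofs}
We start by bounding cohomology in terms of the semilinear dimension.

\begin{lemma}\label{Cohom}
If $H\le GL(V)$ is irreducible, of semilinear dimension $d$, then $m:=\dim_{\End_H(V)}\Hc(H,V)\le d-1$.
\end{lemma}
\begin{proof}
Write $H\le\Gamma L_a(q)\wr\Sym(b)$ with $ab=d$, and let $F=\F_q$. Let $K$ be the stabiliser of the first summand $V_1$, and let $K_0$ be the subgroup of $K$ acting $F$-linearly on $V_1$. Then $\Gamma:=K/K_0\cong\Gal(F/F_0)$ for a subfield $F_0$, and $F_0$ embeds in $\End_H(V)$.

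By Galois descent, an $F$-space $X$ with a semilinear action of $\Gamma$ is isomorphic to $F\otimes_{F_0}X^\Gamma$, and hence has $\Hc(\Gamma,X)=0$. So by Shapiro's lemma and the inflation-restriction sequence, $\Hc(H,V)\cong\Hc(K,V_1)$ embeds in $\Hc(K_0,V_1)^\Gamma$. This last group has order $|F_0|^h$, where $h:=\dim_F\Hc(K_0,V_1)$. Thus $m\le h$.

If $H$ acts faithfully on the $b$ summands, then $K_0$ embeds in $\Sym(b-1)$, so it is generated by at most $b-1$ elements \cite{Jerrum}. Hence $h\le a(b-1)\le d-1$.

Otherwise, some minimal normal subgroup $N$ of $H$ stabilises every summand. If $N$ is abelian, then it is a $p'$-group and $m=0$. So assume that $N$ is a direct product of non-abelian simple groups. Then $N\le K_0$, and $N$ has no trivial composition factor on $V$, by Clifford's theorem. In particular, $h\le\dim_F\Hc(N,V_1)$. Let $W$ be an $FN$-composition factor of $V_1$. Since $C_N(W)$ is perfect, $\Hc(N,W)\cong\Hc(N/C_N(W),W)$. Guralnick and Hoffman \cite[Theorem 1]{GH} proved that the first cohomology of a faithful irreducible module $W$ has dimension at most $\frac12\dim W$. Therefore $h\le a/2<d$.
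\end{proof}

For $V\in\A$, let $d_V$ be the semilinear dimension of $H_V$. Since $\delta_V+d_V-1\le\delta_Vd_V$, Lemmas \ref{Wait} and \ref{Cohom} give
\begin{equation}\label{tau}
\Ex\tau_V\le\delta_Vd_V\pi_V^{-1}\le2\delta_Vd_V\lambda_V.
\end{equation}
The following reduction lemma shows that few crowns matter, and that they have small semilinear dimension.

\begin{lemma}\label{Reduction}
There is an absolute constant $\beta\ge1$ such that if $t\ge1$ and $D=|G|^{1/t}$, then $\sum_{V\in\A_D}\delta_V\le t$, and $d_V\le\beta t^2$ for all $V\in\A_D$.
\end{lemma}
\begin{proof}
If $V\in\A_D$, then $|V|>\lambda_V>D$, so the first claim follows from Lemma \ref{Order}. Write $e=d_V$. By Proposition \ref{Linear}, $|V|^{1/t}\le D<f(e)|V|^{1/e}$. If $e\ge2t$, this gives $2^{e/(2t)}\le|V|^{1/(2t)}\le f(e)$. So $e\le2c_*t\log^2e=O(t\sqrt e)$, and $e=O(t^2)$.
\end{proof}

We can now prove our results. The sharpness assertions are left to Section \ref{Examples}.

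\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $G\ne1$. Set
$$t:=d+3,\qquad D:=|G|^{1/t},\qquad D':=f(\beta t^2)\,|G|^{1/(d+2)}\ge D.$$
Let $\ol G:=G/\bigcap_{V\in\A_{D'}}R_G(V)$, with $\ol G=1$ if $\A_{D'}$ is empty. Then $\ol G$ is a subdirect product of the groups $V\rtimes H_V$ with $V\in\A_{D'}$, each taken $\delta_V$ times. These are our groups $V_i\rtimes H_i$. We choose $a_i,b_i,q_i$ so that $a_ib_i$ is the semilinear dimension.

Let $V\in\A_{D'}$. By Proposition \ref{Linear} and Lemma \ref{Reduction},
\begin{equation}\label{field}
D'<\lambda_V\le f(\beta t^2)\,|V|^{1/d_V}.
\end{equation}
Hence $|V|>|G|^{d_V/(d+2)}$, and also $|H_V|\ge\lambda_V>|G|^{1/(d+2)}$. If $\A_{D'}\neq\emptyset$, then Lemma \ref{Order} now gives $1+\sum_{V\in\A_{D'}}\delta_Vd_V<d+2$. This proves (i).

Next, by (\ref{tau}) and Lemmas \ref{Rest} and \ref{Reduction},
$$\Ex\rho_{D'}\le\Ex\rho_D+\sum_{V\in\A_D\setminus\A_{D'}}\Ex\tau_V\le O(D\log^3|G|)+2\beta t^3D'.$$
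Since $\log|G|=O\big(t^2|G|^{1/(3t(t-1))}\big)$, the first term is $O(t^6|G|^{1/(d+2)})$. So for a suitable absolute constant $c$, we have $\Ex\rho_{D'}\le c_d|G|^{1/(d+2)}$ and $2f(\beta t^2)\le c_d$.

For $V\in\A_{D'}$, every member of $\Omega_V$ contains the kernel of $G\to\ol G$. Hence $C(\ol G)\le C(G)\le C(\ol G)+\Ex\rho_{D'}$, which is (ii). The bounds on $\pi_i^{-1}$ in (iii) follow from (\ref{pi}) and (\ref{field}). The bounds on $C(G)$ follow from Lemma \ref{Wait}, (\ref{split}) and (\ref{tau}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cube}]
The lower bound in (i) follows from Lemma \ref{Wait}. Let $D:=|G|^{3/10}$ and $\delta:=\sum_{V\in\A_D}\delta_V$. By (\ref{split}) and Lemma \ref{Rest},
$$C(G)\le\sum_{V\in\A_D}\Ex\tau_V+o(|G|^{1/3}).$$
So we may assume that $\delta\ge1$. Lemma \ref{Order} gives $|G|>D^{1+\delta}$, whence $\delta\le2$.

Suppose first that $H_V$ is semiregular for every $V\in\A_D$. Then $m_V=0$ and $1<|H_V|\le\phi(G)$ for these $V$. In particular, this case does not arise in (ii). By Lemma \ref{Wait}, $\Ex\tau_V\le\delta_V(|H_V|+1)$. If $\delta=1$, we are done. If $\delta=2$, list the members of $\A_D$ with multiplicity as $V_1,V_2$, where $|H_{V_1}|\ge|H_{V_2}|$. Since $|V_i|>|H_{V_i}|$, Lemma \ref{Order} gives $|G|\ge|H_{V_2}|^3$. So $\sum_{V\in\A_D}\Ex\tau_V\le\phi(G)+|G|^{1/3}+2$, as required.

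Suppose now that $H:=H_V$ is not semiregular for some $V\in\A_D$. By Lemma \ref{NonFrob}(i), $D^2<\lambda_V^2=O(|V|)$. If $\delta=2$, then Lemma \ref{Order} gives $D^4=O(|G|)$, which fails for large $G$. So $\A_D=\{V\}$ and $\delta_V=1$. By Lemma \ref{Reduction}, $d_V$ is bounded, so $\Ex\tau_V=O(\lambda_V)$ by (\ref{tau}). Moreover,
$$\lambda_V^3=\lambda_V^2\,|H|/|H^*|=O(|G|/|H^*|).$$
Thus there is an absolute constant $B$ such that $\Ex\tau_V\le\frac12|G|^{1/3}$ whenever $|H^*|>B$. If $|H^*|\le B$, then Lemma \ref{NonFrob}(ii) applies, because $|H|>D$. It gives $m_V=0$ and
$$\Ex\tau_V=\pi_V^{-1}\le\big(\sqrt[3]{16/27}+o(1)\big)|G|^{1/3}.$$
Both (i) and (ii) follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Root}]
Let $G/N\cong V\rtimes H$ be any primitive Frobenius factor group of $G$. Put $q:=|V|$ and $k:=|N|(q-1)/|H|$. Then $k$ is an integer, $|G|/k=q|H|^2/(q-1)$, and
\begin{equation}\label{lower}
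C(G)\ge\pi_V^{-1}=\frac{q|H|}{q-1}=\sqrt{\frac q{q-1}}\,\sqrt{\frac{|G|}k}.
\end{equation}
So (i) and (ii) imply that $C(G)>\alpha\sqrt{|G|}$.

Conversely, suppose that $C(G)>\alpha\sqrt{|G|}$. By Theorem \ref{Cube}, we can choose $N$ with $|H|\ge(\alpha-o(1))\sqrt{|G|}$. Then $k<|G|/|H|^2\le\alpha^{-2}+o(1)$. As $k$ is an integer, $k\le\alpha^{-2}$ for large $G$. Now $\lambda_V=|H|\ge\alpha^2(q-1)$, and $q\to\infty$ since $|G|\le kq^2$. So $H\le\Gamma L_1(q)$ for large $G$, by Lemma \ref{NonFrob}(i).

Finally, assume (i) and (ii), and take $D:=\log|G|$. A member $V'\ne V$ of $\A$ is a chief factor of $G$ inside $N$, or else a chief factor of $H$. In the first case, $\lambda_{V'}<|N|\le k$. In the second, $V'$ is centralised by the cyclic normal subgroup $H\cap\F_q^\times$, so $\lambda_{V'}\le\log q$. Hence $\A_D=\{V\}$ for large $G$. Also $m_V=0$, and $\delta_V=1$ by Lemma \ref{Order}, because $|N|<q$. So $\Ex\tau_V=\pi_V^{-1}$.

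Let $T:=\lceil\log^5|G|\rceil$. Then $\Prob(\tau_V\le T)\le T\pi_V$. By Lemma \ref{Rest} and (\ref{lower}),
$$C(G)-\pi_V^{-1}=\sum_{t\ge0}\Prob(\tau_V\le t<\rho_D)\le T^2\pi_V+\sum_{t\ge T}\Prob(\rho_D>t)=o(1).$$
In view of (\ref{lower}), this completes the proof.
\end{proof}

\section{Examples}\label{Examples}
\subsection*{The exponent in Theorem \ref{Main}}
For $d=0$, take $G=G_q$. Fix $d\ge1$, and let $p\equiv1\pmod3$ be a large prime. Let $V=\F_p^{d+1}$ be the deleted permutation module for $\Sym(d+2)$, and set $H:=\F_p^\times\times\Sym(d+2)$ and $G:=V\rtimes H$. Each coset of $\F_p^\times$ contains at most $d+1$ elements of $H^*$. Hence
$$C(G)\ge\frac{p-1}{d+1},\qquad\text{while}\qquad|G|\le(d+2)!\,p^{d+2}.$$

We claim that $H$ has semilinear dimension $d+1$. If not, then $H\le\Gamma L_a(p^j)\wr\Sym(b)$, with $abj=d+1$ and $j\ge2$. If $d\ge3$, then the simple group $\Alt(d+2)$ lies in $GL_a(p^j)^b$, although it is absolutely irreducible on $V$. If $d\le2$, then $H\le\Gamma L_1(p^{d+1})$. For $d=2$ this is impossible because $\Sym(4)$ is not metacyclic. For $d=1$ it is impossible because $H$ contains $C_3\times C_3$. The claim follows.

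Now $V$ is the unique minimal normal subgroup of $G$. So the claim shows that any $\ol G$ satisfying Theorem \ref{Main}(i) is a proper factor group of $G$, and hence a factor group of $H$. The group induced by $H$ on any of its chief factors has order at most $(d+2)!$, so $C(\ol G)=O_d(\log^3p)$ by Lemma \ref{Rest}. Therefore $C(G)-C(\ol G)$ is at least a positive multiple of $|G|^{1/(d+2)}$ as $p\to\infty$.

\subsection*{The constant in Theorem \ref{Cube}(i)}
Let $G:=\F_q^d\rtimes\F_q^\times$, acting by scalars, with $q>2$. Every element other than a translation is conjugate into $\F_q^\times$. So an invariable generating set contains at least $d$ translations, and $C(G)\ge d(q-1)$. For $d=2$, we have $\phi(G)=q-1$ and $|G|^{1/3}\sim q$, so the constant $1$ cannot be lowered. For general $d$, these groups asymptotically attain the upper bound for $C(G)$ in Theorem \ref{Main}(iii).

\subsection*{The constant in Theorem \ref{Cube}(ii)}
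Let $q\equiv1\pmod4$, let $Z\le\F_{q^2}^\times$ have order $2(q-1)$, and let $H\le\Gamma L_1(q^2)$ be generated by $Z$ and $v\mapsto v^q$. Then $H$ is irreducible and nilpotent, of order $4(q-1)$. For $z\in Z$, the map $v\mapsto zv^q$ fixes a non-zero vector if and only if $z^{q+1}=1$, that is, $z=\pm1$. So $|H^*|=3$. The group $G:=\F_{q^2}\rtimes H$ is not Frobenius and its proper factor groups are nilpotent, so $\phi(G)=0$. Finally,
$$C(G)\ge\tfrac43(q-1)\sim\sqrt[3]{16/27}\;|G|^{1/3}.$$

\begin{thebibliography}{99}
\bibitem{Asch} M. Aschbacher, \emph{Finite group theory}, second edition, Cambridge University Press, 2000.
\bibitem{AG} M. Aschbacher and R. Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra \textbf{90} (1984), 446--460.
\bibitem{Dixon} J. D. Dixon, \emph{Random sets which invariably generate the symmetric group}, Discrete Math. \textbf{105} (1992), 25--39.
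\bibitem{FG1} J. Fulman and R. Guralnick, \emph{Derangements in simple and primitive groups}, Groups, combinatorics and geometry (Durham, 2001), World Scientific, 2003, 99--121.
\bibitem{FG2} J. Fulman and R. Guralnick, \emph{Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston--Shalev conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4601--4622.
\bibitem{Gar} D. Garzoni, \emph{Derangements in non-Frobenius groups}, arXiv:2409.03305.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.
\bibitem{GH} R. Guralnick and C. Hoffman, \emph{The first cohomology group and generation of simple groups}, Groups and geometries (Siena, 1996), Birkh\"auser, 1998, 81--89.
\bibitem{GIS} R. Guralnick, I. M. Isaacs and P. Spiga, \emph{On a relation between the rank and the proportion of derangements in finite transitive permutation groups}, J. Combin. Theory Ser. A \textbf{136} (2015), 198--200.
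\bibitem{Jerrum} M. Jerrum, \emph{A compact representation for permutation groups}, J. Algorithms \textbf{7} (1986), 60--78.
\bibitem{KLS} W. M. Kantor, A. Lubotzky and A. Shalev, \emph{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra \textbf{348} (2011), 302--314.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{KZ} E. Kowalski and D. Zywina, \emph{The Chebotarev invariant of a finite group}, Exp. Math. \textbf{21} (2012), 38--56.
\bibitem{AL} A. Lucchini, \emph{The Chebotarev invariant of a finite group: a conjecture of Kowalski and Zywina}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4549--4562.
\bibitem{LT1} A. Lucchini and G. Tracey, \emph{An upper bound on the Chebotarev invariant of a finite group}, Israel J. Math. \textbf{219} (2017), 449--467.
\bibitem{LT2} A. Lucchini and G. Tracey, \emph{Finite groups with large Chebotarev invariant}, arXiv:1811.10937.
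\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
\end{thebibliography}

\end{document}
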